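\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal Hessian estimates in two-phase composites]{Optimal Hessian estimates for non-divergence form elliptic equations in two-phase composites with arbitrary interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-divergence form elliptic equations in a medium made of two materials which occupy arbitrary measurable sets. For every pair of materials and in every dimension, we determine the optimal H\"older exponent of the solutions and the optimal integrability of their Hessians, and we prove both estimates at the endpoint. In dimension three the gradient is always H\"older continuous. From dimension four on, this is false. For each individual composite, we also find necessary and sufficient conditions for weighted $W^{2,p}$ estimates and for the weak-type $(1,1)$ estimate. The proofs rest on the fact that the operator is conjugate to its adjoint.
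\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$, and let $A_1$ and $A_2$ be constant, symmetric, positive definite $n\times n$ matrices which are not multiples of each other. Write $L_k=A_k^{ij}D_{ij}$. This paper concerns the equation
\begin{equation}\label{eq}
Lu:=(1-\theta(x))L_1u+\theta(x)L_2u=0,
\end{equation}
where $\theta:\R^n\to[0,1]$ is measurable. If $\theta=\chi_E$, then \eqref{eq} describes a composite in which one material fills $E$ and the other fills its complement. In this case we call $\theta$ \emph{two-valued}. Nothing is assumed about $E$ or about the contrast between the materials. Solutions are understood to be of class $W^{2,2}$, in which the equation is classically solvable (Lemma \ref{L2}).

Regularity theory for composites with smooth interfaces was developed by Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}; see the survey \cite{DY}. For non-divergence form equations, Dong and Xu \cite{DX} obtained $W^{2,\infty}$, piecewise $C^2$, and weak-type $(1,1)$ estimates when the interfaces are $C^{1,\mathrm{Dini}}$. These results, like the $W^{2,p}$ theory for partially VMO coefficients \cite{D}, use that the medium is close to a laminate on small scales.

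For general measurable coefficients, one has the Krylov--Safonov H\"older estimate \cite{KS}. Gradient and Hessian estimates hold in the plane \cite{N,As} and under conditions of Cordes type \cite{C}, which limit the ellipticity ratio. In dimension three, Safonov \cite{S} showed that the H\"older exponent can be arbitrarily small, and Le, Sun, and Tran \cite{LST} recently disproved even the $W^{1,1}$ estimate.

We determine what remains true for two materials when all assumptions on the interface are dropped. The answer involves two exponents. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A_1^{-1}A_2$, and set
\[
K:=\sqrt{\lambda_n/\lambda_1}>1,\qquad p_*:=\frac{2K}{K-1}.
\]
By a theorem of Armstrong, Sirakov, and Smart \cite[Theorem 3]{ASS}, there is a unique number $\kappa>-1$ for which the Bellman equation
\begin{equation}\label{bellman}
\max\{L_1\Phi,L_2\Phi\}=0\quad\text{in }\R^n\setminus\{0\}
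\end{equation}
has a solution which is homogeneous of degree $-\kappa$ and satisfies $\kappa\Phi>0$. For $\kappa=0$ these conditions are replaced by $\Phi(tx)=\Phi(x)-\log t$. We set
\[
\alpha_*:=\kappa+4-n.
\]
For $0<\alpha<2$, let $\cC^\alpha$ denote $C^{0,\alpha}$ if $\alpha<1$, the Zygmund class if $\alpha=1$, and $C^{1,\alpha-1}$ if $\alpha>1$.

\begin{theorem}\label{main}
We have $0<\alpha_*<2$, and the following hold.

\textup{(i)} If $u\in W^{2,2}(B_1)$ solves \eqref{eq}, then
\begin{align}
\|D^2u\|_{L^{p_*,\infty}(B_{1/2})}&\le C\|u\|_{L^2(B_1)},\label{weak}\\
\|u\|_{\cC^{\alpha_*}(B_{1/2})}+\sup_{y\in B_{1/2},\,r<1/4}r^{2-\alpha_*}\Big(\fint_{B_r(y)}|D^2u|^2\Big)^{1/2}&\le C\|u\|_{L^2(B_1)},\label{morrey}
\end{align}
where $C$ depends only on $A_1$ and $A_2$.

\textup{(ii)} Both exponents are optimal for every pair $A_1,A_2$. There is a two-valued $\theta$ with a solution $u\in W^{2,2}(B_1)$ such that $D^2u\notin L^{p_*}(B_r)$ for any $r>0$. There is also a two-valued $\theta$ with a solution $u\in W^{2,2}(B_1)$ such that, for some $c>0$ and all small $r$,
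\[
\inf_{\ell\ \mathrm{affine}}\ \sup_{B_r}|u-\ell|\ge cr^{\alpha_*}.
\]
\end{theorem}

\begin{proposition}\label{values}
If $n=2$, then $\alpha_*=\pi/(2\arctan\sqrt K)$. If $n=3$, then
\[
\alpha_*\ge1+\min\{\lambda_1/\lambda_2,\ \lambda_2/\lambda_3\}.
\]
If $n\ge4$, then the infimum of $\alpha_*$ over all pairs $A_1,A_2$ is zero.
\end{proposition}

Thus the gradient is H\"older continuous in every two-phase composite if and only if $n\le3$.

Theorem \ref{main} comes from a pointwise description of the Hessian. Let $W$ be the \emph{invariant density} of $L$, that is, the nonzero, nonnegative solution in $L^2_\loc(\R^n)$ of the adjoint equation $L^*W=0$. It exists and is unique up to a constant factor (Lemma \ref{density}).

\begin{theorem}\label{factor}
If $u\in W^{2,2}(B_1)$ solves \eqref{eq}, then $(L_2-L_1)u=h_uW$, where
\[
\|h_u\|_{C^\gamma(B_{3/4})}\le C\Big(\int_{B_1}W\Big)^{-1}\|u\|_{L^2(B_1)},
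\]
and $\gamma\in(0,1)$ and $C$ depend only on $A_1$ and $A_2$.

Near each point $x_0$ there is a solution $U$ with $h_U(x_0)\ne0$. If such a $U$ has a bounded Hessian near $x_0$, then $D^2u-(h_u/h_U)D^2U$ is H\"older continuous near $x_0$ for every solution $u$.
\end{theorem}

In particular, all solutions have bounded, or bounded and piecewise continuous, Hessians near $x_0$ as soon as $U$ does.

The function $W$ also decides exactly which $L^p$ estimates hold in a given composite. For $f\in L^2(\R^n)$, write $Hf:=D^2u$, where $Lu=f$ in $\R^n$ and $D^2u\in L^2(\R^n)$. We denote the Muckenhoupt classes by $\cA_p$, and we put $p'=p/(p-1)$.

\begin{theorem}\label{criterion}
Let $1<p<\infty$ and $w\in\cA_p$. The estimate
\begin{equation}\label{Lp}
\|Hf\|_{L^p_w(\R^n)}\le C\|f\|_{L^p_w(\R^n)},\qquad f\in L^2\cap L^p_w,
\end{equation}
holds if and only if
\begin{equation}\label{cond}
\sup_B\ \Big(\int_BW^2\Big)^{-1}\Big(\int_BW^pw\Big)^{1/p}\Big(\int_BW^{p'}w^{1-p'}\Big)^{1/p'}<\infty,
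\end{equation}
where $B$ ranges over all balls. The constant $C$ depends only on $A_1$, $A_2$, $p$, $[w]_{\cA_p}$, and this supremum.

For $w=1$, the condition says that $W$ satisfies the reverse H\"older inequality with exponent $\max\{p,p'\}$. It holds for all $\theta$ if and only if $p_*'<p<p_*$.
\end{theorem}

Similarly, $H$ is of weak type $(1,1)$ if and only if $W$ satisfies the reverse H\"older inequality with exponent $\infty$; see Theorem \ref{weak11}. The estimates extend to variable phases and lower-order terms, except for the endpoints.

\begin{corollary}\label{variable}
Let $A=(a^{ij})=(1-\theta)A_1(x)+\theta A_2(x)$ near a point $x_0$, where $A_1$ and $A_2$ are continuous, symmetric, and positive definite, and $\theta$ is measurable with values in $[0,1]$. Let $p_*$ and $\alpha_*$ be the exponents of the pair $A_1(x_0),A_2(x_0)$, with $p_*=\infty$ and $\alpha_*=2$ if these matrices are proportional. Suppose that $u\in W^{2,s}$ with $s>p_*'$, and that
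\[
a^{ij}D_{ij}u+b^iD_iu+cu=f\quad\text{near }x_0,
\]
where $b^i$ and $c$ are bounded and $f\in L^q$ with $q\ge2$. Then $u\in W^{2,p}$ near $x_0$ if $p<p_*$ and $p\le q$, and $u\in\cC^\alpha$ near $x_0$ if $0<\alpha<\alpha_*$ and $\alpha\le2-n/q$. In particular, if $n=3$ and $q>3$, then $Du$ is H\"older continuous near $x_0$.
\end{corollary}

Our starting point is the identity
\[
L^*(L_2-L_1)=(L_2-L_1)L.
\]
It turns solutions into adjoint solutions, to which Bauman's theory of normalized adjoint solutions \cite{B} applies. It remains to understand $W$. We estimate its mass on small balls by a monotonicity formula built from \eqref{bellman}, and its distribution function by an obstacle problem. For Theorem \ref{criterion} we show that $W^{-1}(L_2-L_1)L^{-1}W$ is a Calder\'on--Zygmund operator for the measure $W^2\,dx$.

Several ingredients have antecedents. The $L^2$ theory for two operators is classical; Br\'ezis and Evans \cite{BE} used it for the Bellman equation. For periodic H\"older continuous $\theta$, Guo, Sprekeler, and Tran \cite{GST} expressed $W$ through a corrector. Their formula is a special case of the identity above. A related duality is used by Dong and Li \cite{DL} for parabolic equations in one space dimension. Normalized adjoint solutions were applied to weak-type estimates in \cite{DEK,DX}. Obstacle problems were used for weak-type bounds by Ouyang, Spector, and Stockdale \cite{OSS}, and our Lemma \ref{obstacle} is akin to the quasiconvexity of Burkholder's function \cite{Gu}. The laminate in Section \ref{optimality} is of the staircase type found in \cite{AFS,DL}.

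\begin{remark}
For $n=2$, the estimate \eqref{weak} follows from Astala's theorem \cite{As}, and Theorem \ref{criterion} is modelled on the theory of Beltrami operators in \cite{AIS}. In any dimension, the unweighted estimate in the open range $p_*'<p<p_*$ can also be deduced from the bounds for second-order Riesz transforms in \cite{BM,NV}. For $n=3$, a linear combination of $L_1$ and $L_2$ is a product of two directional derivatives. Hence some exponent larger than one can also be reached by differentiating the equation and using the De Giorgi--Nash--Moser theorem. These arguments do not give the exact H\"older exponent, the endpoint \eqref{weak} for $n\ge3$, or the criteria above. Our results do not contain those of \cite{DX}, which allow many unrelated phases with regular interfaces.
\end{remark}

Section \ref{prelim} contains the normal form of the operator and the properties of $W$. Theorems \ref{main} and \ref{factor} and Proposition \ref{values} are proved in Section \ref{proofs1}, and Theorem \ref{criterion} and Corollary \ref{variable} in Section \ref{proofs2}. Section \ref{sec weak} treats the weak-type $(1,1)$ estimate.

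\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

For a ball $B$, the concentric ball dilated by a factor $\tau$ is $\tau B$. We write $W(B)=\int_BW$ and $(W)_B=\fint_BW$, and $[h]_{\gamma;B}$ for the H\"older seminorm. Unless otherwise indicated, the positive constants $C$ and $c$, and those implicit in $\approx$, depend only on $A_1$ and $A_2$. An \emph{adjoint solution} in an open set is a function $m\in L^2_\loc$ such that $\int mL\varphi=0$ for all compactly supported $\varphi\in W^{2,2}$.

We use the following form of Campanato's theorem. If $0<\alpha<2$ and
\begin{equation}\label{campanato}
\fint_{B_r(y)}|D^2u|^2\le N^2r^{2\alpha-4}
\end{equation}
for all small balls, then by Poincar\'e's inequality $u$ is within $CNr^\alpha$ of an affine function in the quadratic mean on $B_r(y)$. Therefore $u\in\cC^\alpha$, with the corresponding estimate.

\subsection{Some properties of the operator}

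Replacing $A_2$ by $sA_2$, with $s>0$, amounts to replacing $L$ by $\omega L$, where $1/\omega=1-\theta+\theta/s$, and $\theta$ by $\omega\theta/s$. Then $W$ becomes $W/\omega$, and $(L_2-L_1)u$ is multiplied by $s/\omega$ for each solution $u$. Our statements are invariant under this change. By the doubling property below and a covering argument, they are also invariant under linear changes of variables.

We may therefore assume that $\lambda_1=1$ and $\lambda_n=K^2$. The matrices
\[
P=\frac{K^2A_1-A_2}{K^2-1},\qquad Q=\frac{A_2-A_1}{K-K^{-1}}
\]
are nonnegative and singular, and $A_1=P+K^{-1}Q$ and $A_2=P+KQ$. Choose coordinates in which they are diagonal and
\[
P+Q=I,\qquad Qe_1=0,\qquad Pe_n=0.
\]
With $\Delta_P=P^{ij}D_{ij}$ and $\Delta_Q=Q^{ij}D_{ij}$, we obtain
\begin{equation}\label{normal}
L=\Delta_P+a(x)\Delta_Q,\qquad K^{-1}\le a\le K,
\end{equation}
and $L_2-L_1$ is a constant multiple of $\Delta_Q$. For $u\in W^{2,2}_\loc$ we have, in the sense of distributions,
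\begin{equation}\label{conj}
L^*(\Delta_Qu)=\Delta_P\Delta_Qu+\Delta_Q(a\Delta_Qu)=\Delta_Q(Lu).
\end{equation}

Let $\cX(\R^n)$ be the space of functions with $D^2u\in L^2(\R^n)$, modulo affine functions. For a torus $\T=\R^n/R\mathbb Z^n$, let $\cX(\T)$ be the space of functions $v+tx_1^2$ with $v\in W^{2,2}(\T)$ and $t\in\R$, modulo constants.

\begin{lemma}\label{L2}
The map $L:\cX(\R^n)\to L^2(\R^n)$ is bijective, and $\|D^2u\|_{L^2}\le C\|Lu\|_{L^2}$. The same holds on $\T$ if $a$ is periodic. The operator $S:=\Delta_QL^{-1}$ is self-adjoint on $L^2(\R^n)$, and $L^*Sf=\Delta_Qf$.
\end{lemma}

\begin{proof}
In both cases $\Delta:\cX\to L^2$ is bijective. Plancherel's theorem gives $\|D^2u\|_{L^2}=\|\Delta u\|_{L^2}$ and
\begin{equation}\label{angle}
\int\Delta_Pu\,\Delta_Qv=\int\Delta_Qu\,\Delta_Pv,\qquad\int\Delta_Pu\,\Delta_Qu\ge0.
\end{equation}
Hence $\|(\Delta_P-\Delta_Q)u\|_{L^2}\le\|\Delta u\|_{L^2}$. Since
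\[
\frac2{1+a}L=\Delta+\frac{1-a}{1+a}(\Delta_P-\Delta_Q),\qquad\Big|\frac{1-a}{1+a}\Big|\le\frac{K-1}{K+1},
\]
a Neumann series inverts $L$. By \eqref{angle}, the form $\int\Delta_Qu\,Lv$ is symmetric, so $S$ is self-adjoint. The last assertion is \eqref{conj}.
\end{proof}

The usual cut-off and interpolation argument now shows that solutions of \eqref{eq} in $B_1$ satisfy
\begin{equation}\label{interior}
\|D^2u\|_{L^2(B_{7/8})}\le C\|u\|_{L^2(B_1)}.
\end{equation}

When $a$ is periodic, we set
\begin{equation}\label{Ua}
U_a:=x_n^2/2-L^{-1}a,\qquad L^{-1}a\in\cX(\T).
\end{equation}
Then $LU_a=0$ and $\fint_\T|D^2U_a|^2\le C$. By \eqref{conj}, $\Delta_QU_a$ is a periodic adjoint solution, and its mean is one. If $a$ is smooth, the periodic adjoint solutions form a line spanned by a positive function, so $\Delta_QU_a>0$. In general, take smooth periodic $a_l\to a$ a.e., with values in $[K^{-1},K]$. Lemma \ref{L2} gives $D^2U_{a_l}\to D^2U_a$ in $L^2(\T)$. Thus $\Delta_QU_a\ge0$ in all cases.

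\subsection{Some auxiliary lemmas}

The first lemma is known for all uniformly elliptic operators with smooth coefficients. See \cite{FS} for \eqref{doubling}, and \cite{B,FGMS,E} and \cite[Section 3]{DEK} for \eqref{holder} and \eqref{harnack}.

\begin{lemma}\label{nas}
Let $a$ be smooth, and let $W>0$ be an adjoint solution in $\R^n$. There are $C$ and $\gamma\in(0,1)$, depending only on $n$ and $K$, such that for every ball $B$ of radius $r$,
\begin{equation}\label{doubling}
W(2B)\le CW(B).
\end{equation}
If $m$ is an adjoint solution in $B$ and $h=m/W$, then
\begin{equation}\label{holder}
\sup_{\frac12B}|h|+r^\gamma[h]_{\gamma;\frac12B}\le\frac C{W(B)}\int_B|m|,
\end{equation}
and
\begin{equation}\label{harnack}
\sup_{\frac12B}h\le C\inf_{\frac12B}h\quad\text{if }m\ge0.
\end{equation}
\end{lemma}

The next inequality is the source of the endpoint estimate \eqref{weak}.

\begin{lemma}\label{obstacle}
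Let $f,g\in C^\infty(\T)$ satisfy $\Delta_Pf+\Delta_Qg=0$ and $\int_\T f<0$. Then
\[
\int_{\{\max(f,g)>0\}}fg\le0.
\]
\end{lemma}

\begin{proof}
We first prove this for a nonnegative matrix $P$ and a positive definite matrix $Q$. Since $\int f<0$, the functional $\int_\T(\frac12QDz\cdot Dz-fz)$ is coercive on the nonnegative functions in $W^{1,2}(\T)$. By the regularity theory for the obstacle problem \cite[Chapter IV]{KiS}, a minimizer $z$ belongs to $W^{2,2}(\T)$ and satisfies
\[
\Delta_Qz+f\le0\quad\text{a.e. in }\T,\qquad\Delta_Qz+f=0\quad\text{a.e. in }Z:=\{z>0\}.
\]
Almost everywhere outside $Z$ we have $D^2z=0$, and hence $f\le0$. Therefore, by the equation for $f$ and $g$ and by \eqref{angle},
\[
\int_Zfg=-\int_\T g\,\Delta_Qz=\int_\T f\,\Delta_Pz=-\int_\T\Delta_Qz\,\Delta_Pz\le0.
\]
Put $Z'=\{\max(f,g)>0\}$. On $Z\setminus Z'$ we have $fg\ge0$. Almost everywhere on $Z'\setminus Z$ we have $f\le0<g$. Thus $\int_{Z'}fg\le\int_Zfg\le0$.

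For the matrices in \eqref{normal}, apply this to the functions $f-\varepsilon g$ and $g$, and to the matrices $P$ and $Q+\varepsilon P$. Since $fg\,\chi_{\{\max(f,g)>0\}}$ is a continuous function of $(f,g)$, we can let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{density}
Let $a$ be measurable. There is a nonzero adjoint solution $W\ge0$ in $\R^n$, unique up to a constant factor. It satisfies \eqref{doubling} and
\begin{equation}\label{RH}
\|W\|_{L^{p_*,\infty}(B)}\le C|B|^{1/p_*}(W)_B
\end{equation}
for every ball $B$. Every adjoint solution $m\in L^2(B)$ has the form $m=hW$, where $h$ is continuous and satisfies \eqref{holder} and \eqref{harnack}.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $a$ be smooth and periodic, and let $W=\Delta_QU_a$. For $t>1$, apply Lemma \ref{obstacle} to $f=W-t$ and $g=aW-t$. Put $M=\max(W,aW)$. Since $\min(W,aW)\ge M/K$, we have $fg\ge(M-t)(M/K-t)$ on $\{M>t\}$. Hence
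\[
\fint_\T(M-t)_+(M-Kt)\le0.
\]
In terms of $\Theta(t)=\fint_\T(M-t)_+^2$, this reads
\[
\Theta(t)\le(K-1)t\fint_\T(M-t)_+=-\frac{K-1}2\,t\,\Theta'(t).
\]
It follows that $\Theta(1)\le K^2$ and that $t^{2/(K-1)}\Theta(t)$ is nonincreasing for $t\ge1$. Consequently,
\begin{equation}\label{tail}
|\{x\in\T:W>2t\}|\le t^{-2}\Theta(t)|\T|\le K^2t^{-p_*}|\T|,\qquad t\ge1.
\end{equation}

Now let $B$ be any ball, of radius $r$. Choose a smooth $8r$-periodic coefficient $\tilde a$, with values in $[K^{-1},K]$, which equals $a$ in $2B$. Put $\widetilde W=\Delta_QU_{\tilde a}$. By \eqref{doubling}, $(\widetilde W)_{2B}\ge c$. Applying \eqref{holder} for $\tilde a$, with $m=W$, we get $W\le C(W)_B\widetilde W$ in $B$. Thus \eqref{RH} follows from \eqref{tail} for $\widetilde W$.

\emph{Step 2.} For general $a$, take smooth periodic coefficients $a_l\to a$ a.e., with values in $[K^{-1},K]$ and periods tending to infinity. Let $W_l$ be their densities from Step 1, normalized by $W_l(B_1)=1$. Since $p_*>2$, they are bounded in $L^2_\loc$ by \eqref{doubling} and \eqref{RH}. A subsequence converges weakly to an adjoint solution $W\ge0$ with $W(B_1)=1$. Both \eqref{doubling} and \eqref{RH} pass to the limit, because the weak $L^{p_*}$ quasi-norm is equivalent to a weakly lower semicontinuous norm.

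Let $m\in L^2(B)$ be an adjoint solution, and let $S_l$ be the operator of Lemma \ref{L2} for $a_l$. Then
\[
m_l:=m-S_l\big((a_l-a)m\chi_B\big)
\]
is an adjoint solution in $B$ for $a_l$, hence smooth there, and $m_l\to m$ in $L^2(B)$. By Lemma \ref{nas}, a subsequence of $h_l=m_l/W_l$ converges locally uniformly in $B$ to a function $h$. It satisfies $m=hW$ and \eqref{holder}.

If $m\ge0$, then $h\ge0$, since $W$ has positive mass on every ball. For $\varepsilon>0$ and large $l$, the function $h_l+\varepsilon$ is then positive in $\frac34B$. Applying \eqref{harnack} to $(h_l+\varepsilon)W_l$ along a chain of balls, and letting $l\to\infty$ and $\varepsilon\to0$, we get \eqref{harnack} for $h$.

Finally, if $m=hW\ge0$ is an adjoint solution in $\R^n$, then \eqref{harnack} for $h-\inf h$ on large balls shows that $h$ is constant. This proves uniqueness.
\end{proof}

By \eqref{doubling} and \eqref{RH}, $W$ is an $\cA_\infty$ weight. In particular, $W>0$ a.e. Moreover, the measure $d\nu:=W^2\,dx$ is doubling, and
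\begin{equation}\label{nu}
\nu(B)\approx|B|\,(W)_B^2.
\end{equation}
When $a$ is periodic, uniqueness shows that $\Delta_QU_a$ is the invariant density with mean one.

\begin{lemma}\label{special}
For every ball $B$ there is a solution $U$ of \eqref{eq} in $B$ such that $\fint_B|D^2U|^2\le C$ and $\Delta_QU=hW$, where $h\approx1/(W)_B$ in $\frac12B$.
\end{lemma}

\begin{proof}
Let $\tilde a$ be the periodic extension of $a$ from the cube circumscribed about $B$, and take $U=U_{\tilde a}$. The function $\Delta_QU$ is nonnegative and has mean one over the cube. By \eqref{doubling} for $\tilde a$, its mean over $\frac12B$ is comparable to one. The claim follows from \eqref{harnack}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{factor} and Proposition \ref{values}}\label{proofs1}

\subsection{Proof of Theorem \ref{factor}}

By \eqref{conj}, $\Delta_Qu$ is an adjoint solution. Lemma \ref{density}, \eqref{interior}, and a covering argument give
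\begin{equation}\label{fact}
\Delta_Qu=hW,\qquad\Delta u=(1-a)hW,\qquad\|h\|_{C^\gamma(B_{3/4})}\le\frac{C\|u\|_{L^2(B_1)}}{W(B_1)}.
\end{equation}
This is the first assertion. The existence of $U$ follows from Lemma \ref{special}.

Suppose that $D^2U$ is bounded near $x_0$. The function $\eta=h_u/h_U$ is of class $C^\gamma$ there, and $\Delta u=\eta\Delta U$. Let $\zeta$ be a cut-off function with small support which equals one near $x_0$, and let $\Gamma$ be the fundamental solution of $\Delta$. Near $x_0$, the functions $u-\Gamma*(\zeta\eta\Delta U)$ and $U-\Gamma*(\zeta\Delta U)$ are harmonic. So, up to a $C^\gamma$ function, $D^2u-\eta D^2U$ equals
\[
J(x)=\int D^2\Gamma(x-y)\big(\eta(y)-\eta(x)\big)\zeta(y)\Delta U(y)\,dy.
\]
Splitting the integral at $|y-x|=2|x-\bar x|$, we obtain, for $x$ and $\bar x$ close to $x_0$,
\[
|J(x)-J(\bar x)|\le N|x-\bar x|^\gamma\log\frac1{|x-\bar x|},
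\]
where $N$ depends on $u$ and $U$. \qed

\subsection{The exponent $\kappa$ and a monotonicity formula}

By the Evans--Krylov theorem, the function $\Phi$ in \eqref{bellman} is $C^2$ away from the origin. Put $\rho=|\Phi|^{-1/\kappa}$, or $\rho=e^{-\Phi}$ if $\kappa=0$, and put $\psi=\log\rho$. Then $\rho$ is positive and homogeneous of degree one, and $D\rho\ne0$. Equation \eqref{bellman} takes the two equivalent forms
\begin{align}
\min_{k=1,2}\big(\rho L_k\rho-(\kappa+1)A_kD\rho\cdot D\rho\big)&=0,\label{rho}\\
\min_{k=1,2}\big(L_k\psi-\kappa A_kD\psi\cdot D\psi\big)&=0.\label{psi}
\end{align}

\begin{lemma}\label{kappa}
We have $n-4<\kappa<n-2$. If $n=3$, then $\kappa\ge\min\{\lambda_1/\lambda_2,\lambda_2/\lambda_3\}$.
\end{lemma}

\begin{proof}
Let $\psi_k=\frac12\log(A_k^{-1}x\cdot x)$, so that $L_k\psi_k=(n-2)A_kD\psi_k\cdot D\psi_k$. Suppose that $\kappa\ge n-2$. By \eqref{psi},
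\[
L_k(\psi-\psi_k)\ge(n-2)A_kD(\psi+\psi_k)\cdot D(\psi-\psi_k).
\]
Since $\psi-\psi_k$ is homogeneous of degree zero, it is constant by the strong maximum principle. Then $\psi_1-\psi_2$ is constant, so $A_1$ and $A_2$ are proportional. This contradiction proves $\kappa<n-2$.

For the lower bounds we use a comparison. Suppose that $\tilde\psi\in C^2(\R^n\setminus\{0\})$ satisfies $\tilde\psi(tx)=\tilde\psi(x)+\log t$ and
\begin{equation}\label{sub}
L_k\tilde\psi\ge\tilde\kappa A_kD\tilde\psi\cdot D\tilde\psi,\qquad k=1,2.
\end{equation}
At a maximum point of $\tilde\psi-\psi$ we have $D\tilde\psi=D\psi\ne0$ and $L_k\tilde\psi\le L_k\psi$. Choosing $k$ which attains the minimum in \eqref{psi}, we get $\tilde\kappa\le\kappa$. This inequality is strict if \eqref{sub} is strict everywhere.

Let $n\ge3$. The number $\kappa$ is unchanged by linear changes of variables and by multiplying the $A_k$ by positive constants. So we may assume that
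\[
A_1=\operatorname{diag}\big(\min\{1,\lambda_2/\lambda_i\}\big),\qquad A_2=\operatorname{diag}\big(\min\{1,\lambda_i/\lambda_2\}\big).
\]
Since $A_k\le I$, the function $\tilde\psi=\log|x|$ satisfies \eqref{sub} with $\tilde\kappa=\min_k\tr A_k-2>0$. For $n=3$, this number is $\min\{\lambda_1/\lambda_2,\lambda_2/\lambda_3\}$. As $\kappa>-1$, the lemma follows for $n\le4$.

Let $n\ge5$, and let $\Gamma_k>0$ be the fundamental solution of $-L_k$. The convolution $V=\Gamma_1*\Gamma_2$ is positive and homogeneous of degree $4-n$, and it satisfies $L_1V=-\Gamma_2$ and $L_2V=-\Gamma_1$. Hence $\tilde\psi=(4-n)^{-1}\log V$ satisfies \eqref{sub} strictly with $\tilde\kappa=n-4$.
\end{proof}

\begin{lemma}\label{mono}
For all $y\in\R^n$ and $0<r\le R$,
\begin{equation}\label{growth}
W(B_r(y))\le C(r/R)^{\kappa+2}W(B_R(y)).
\end{equation}
If $\theta$ is the characteristic function of the cone $\{L_2\Phi=0\}$, then $W(B_r)\approx r^{\kappa+2}W(B_1)$ for all $r>0$.
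\end{lemma}

\begin{proof}
By translation, we may take $y=0$. Let $A$ be the coefficient matrix of $L$, and put $e=AD\rho\cdot D\rho\approx1$. By \eqref{rho}, $\rho L\rho\ge(\kappa+1)e$.

Fix a smooth function $\eta\ge0$ which equals one on $[0,1]$ and vanishes on $[2,\infty)$. The function $\varphi=\int_{\rho/r}^\infty t\eta(t)\,dt$ belongs to $W^{2,\infty}$ and has compact support. With $s=\rho/r$,
\[
r^2L\varphi=-\big(\eta(s)+s\eta'(s)\big)e-\eta(s)\rho L\rho\le-\big(s\eta'(s)+(\kappa+2)\eta(s)\big)e.
\]
Multiply by $W$ and integrate. Since $\int WL\varphi=0$, the quantity $I(r)=\int\eta(\rho/r)eW$ satisfies
\[
rI'(r)\ge(\kappa+2)I(r).
\]
By doubling, $I(r)\approx W(B_r)$, and \eqref{growth} follows. For the particular $\theta$ in the statement we have $\rho L\rho=(\kappa+1)e$ away from the origin. Then $r^{-\kappa-2}I(r)$ is constant.
\end{proof}

By \eqref{nu} and \eqref{growth},
\begin{equation}\label{nugrowth}
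\nu(B_r(y))\le C(r/R)^{\sigma_*}\nu(B_R(y)),\qquad\sigma_*:=2\kappa+4-n=n+2\alpha_*-4<n.
\end{equation}

\subsection{Proof of Theorem \ref{main}(i)}

Lemma \ref{kappa} gives $0<\alpha_*<2$. We may assume that $\|u\|_{L^2(B_1)}=1$ and $W(B_1)=1$. By \eqref{fact}, $|\Delta u|\le CW$ in $B_{3/4}$. Hence \eqref{weak} follows from \eqref{RH} and the interior Calder\'on--Zygmund estimate for $\Delta$ in $L^{p_*,\infty}$.

Let $y\in B_{1/2}$ and $\phi(r)=\int_{B_r(y)}|D^2u|^2$. For $s<r\le1/4$, compare $u$ with the harmonic function which has the same values on $\partial B_r(y)$. Using \eqref{nugrowth}, we get
\[
\phi(s)\le C(s/r)^n\phi(r)+C\int_{B_r(y)}|\Delta u|^2\le C(s/r)^n\phi(r)+Cr^{\sigma_*}.
\]
Since $\sigma_*<n$, the standard iteration \cite[Chapter III, Lemma 2.1]{G} and \eqref{interior} give $\phi(r)\le Cr^{\sigma_*}$. This is \eqref{campanato} with $\alpha=\alpha_*$, and \eqref{morrey} follows. \qed

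\subsection{Proof of Theorem \ref{main}(ii)}\label{optimality}

\emph{The exponent $\alpha_*$.} Take the two-valued $\theta$ of Lemma \ref{mono}, with $W(B_1)=1$, and the solution $U$ of Lemma \ref{special} in $B_1$. Let $\zeta\in C_0^\infty(B_r)$ be nonnegative and equal to one in $B_{r/2}$, with $|D^2\zeta|\le Cr^{-2}$. For $r<1/2$ and every affine function $\ell$,
\[
cr^{\kappa+2}\le\int\zeta\,\Delta_QU=\int(U-\ell)\,\Delta_Q\zeta\le Cr^{n-2}\sup_{B_r}|U-\ell|.
\]
This is the required lower bound.

\emph{The exponent $p_*$.} We first show that $\fint_\T W^{p_*}$ is unbounded over all two-valued periodic coefficients, when $W$ has mean one.

Fix integers $T>t_0>1/(K-1)$. We build a probability measure $\mu$ on the $(f,g)$-plane. Starting from a unit mass at $(t_0,t_0)$, we repeatedly split a mass between two points, preserving its barycenter. For $t=t_0,\dots,T-1$, split
\begin{align*}
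(t,t)&\quad\text{into}\quad(t/K,\,t)\ \text{and}\ (t+1,\,t),\\
(t+1,t)&\quad\text{into}\quad(t+1,\,(t+1)/K)\ \text{and}\ (t+1,\,t+1).
\end{align*}
Finally, split $(T,T)$ into $(T/K,T)$ and $(KT,T)$. All atoms of $\mu$ lie on the open rays $g=Kf>0$ and $f=Kg>0$. With $\beta=1-1/K=2/p_*$, the fraction of the mass at $(t,t)$ which reaches $(t+1,t+1)$ is
\[
\Big(1-\frac1{\beta t+1}\Big)\Big(1-\frac1{\beta(t+1)}\Big)=1-\frac{p_*}t+O(t^{-2}).
\]
Thus the atom $(t/K,t)$ has mass at least $ct^{-p_*-1}$, and $\int f^{p_*}d\mu\to\infty$ as $T\to\infty$.

Identify $(f,g)$ with the matrix $\operatorname{diag}(t_0-g,f-t_0)$. Then $\mu$ is obtained from $\delta_0$ by finitely many splittings along rank-one segments of symmetric matrices. Every such measure is the limit of the distributions of $D^2v_l$, for a bounded sequence $v_l\in W_0^{2,\infty}((0,1)^2)$; see \cite{AFS,BSV}. Regard $v_l$ as a periodic function of $(x_1,x_n)$, and set
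\[
V_l=\frac{t_0}2(x_n^2-x_1^2)+v_l,\qquad f_l=\Delta_QV_l,\qquad g_l=-\Delta_PV_l.
\]
The pairs $(f_l,g_l)$ are uniformly bounded and converge in distribution to $\mu$. Let $a_l=K$ where $g_l>f_l$, and $a_l=K^{-1}$ elsewhere. Then
\[
(\Delta_P+a_l\Delta_Q)V_l=a_lf_l-g_l\to0\quad\text{in }L^2(\T).
\]
Since $V_l-t_0U_{a_l}\in\cX(\T)$, Lemma \ref{L2} gives $f_l-t_0\Delta_QU_{a_l}\to0$ in $L^2(\T)$. By Fatou's lemma,
\[
\liminf_{l\to\infty}\fint_\T(t_0\Delta_QU_{a_l})^{p_*}\ge\int f^{p_*}d\mu.
\]
This proves the claim.

By \eqref{doubling}, there is $\tau>0$, independent of $a$, such that $(W)_B\ge cr^\tau(W)_{B_1}$ for every ball $B\subset B_1$ of radius $r$. Choose disjoint balls $B^j\subset B_{1/2}$, of radii $r_j$, which converge to the origin. For each $j$, choose a two-valued coefficient of period $r_j/\sqrt n$ whose density $W_j$ has mean one and satisfies $\fint W_j^{p_*}\ge r_j^{-n-\tau p_*}$. Let $a$ be this coefficient in $B^j$, and let $a=K$ outside all the balls. Normalize its density by $(W)_{B_1}=1$.

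By \eqref{holder} with $m=W_j$, we have $W\ge cr_j^\tau W_j$ in $\frac12B^j$. This ball contains a period cube, so $\int_{B^j}W^{p_*}\ge c$ for every $j$. Therefore $W\notin L^{p_*}(B_r)$ for any $r>0$. The same is then true of $D^2U$, for the solution $U$ of Lemma \ref{special}. \qed

\subsection{Proof of Proposition \ref{values}}

The case $n=3$ is contained in Lemma \ref{kappa}.

For $n=2$, we may take $L_1=D_{11}+K^{-1}D_{22}$ and $L_2=K^{-1}D_{11}+D_{22}$. Put $\vartheta=\arctan\sqrt K$ and $\beta=2-\pi/(2\vartheta)\in(0,1)$. Define
\[
v=\operatorname{Re}\big(|x_1|+i\sqrt K\,x_2\big)^\beta\quad\text{for }|x_2|\le|x_1|,\qquad v(x_1,x_2)=v(x_2,x_1).
\]
Since $(2-\beta)\vartheta=\pi/2$, we have $D_1v=D_2v$ and $D_{11}v=D_{22}v=0$ on the ray $x_1=x_2>0$. By symmetry, $v$ is $C^2$ away from the origin. In $\{|x_2|\le|x_1|\}\setminus\{0\}$ we have $v>0$, $L_1v=0$, and $L_2v=(1-K^{-2})D_{22}v\ge0$. Thus $\Phi=-v$ solves \eqref{bellman}. Hence $\kappa=-\beta$ and $\alpha_*=2-\beta$.

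For $n\ge4$, write $x=(y,z,x'')$ with $y,z\in\R^2$. Given $\alpha\in(0,1)$, choose $\varepsilon>0$ with $2\varepsilon^{\alpha/2}<\alpha$, and set
\[
u=s_1^\alpha-s_2^\alpha,\qquad s_1^2=|y|^2+\varepsilon|z|^2,\qquad s_2^2=\varepsilon|y|^2+|z|^2.
\]
Then $u\in W^{2,2}_\loc(\R^n)$. For $(y,z)\ne0$, using $s_2^2\ge\varepsilon s_1^2$, we get
\[
\Delta_yu\ge\alpha^2s_1^{\alpha-2}-2\alpha\varepsilon s_2^{\alpha-2}\ge\alpha(\alpha-2\varepsilon^{\alpha/2})s_1^{\alpha-2}>0.
\]
By symmetry, $\Delta_zu<0$. By homogeneity, $a=-\Delta_yu/\Delta_zu$ takes values in $[K^{-1},K]$ for some $K>1$. So $u$ solves $\Delta_yu+\Delta_{x''}u+a\Delta_zu=0$, an equation of the form \eqref{normal}. Since $u$ is not H\"older continuous with any exponent larger than $\alpha$, Theorem \ref{main}(i) gives $\alpha_*\le\alpha$ for this pair of materials. \qed

\section{Proofs of Theorem \ref{criterion} and Corollary \ref{variable}}\label{proofs2}

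By Lemma \ref{L2}, the operator
\[
T\phi:=W^{-1}S(W\phi)
\]
is bounded and self-adjoint on $L^2(\nu)$. We show that it is a non-degenerate Calder\'on--Zygmund operator.

\begin{lemma}\label{kernel}
There is a symmetric function $G(x,y)$, defined for $x\ne y$, such that
\[
T\phi(y)=\int G(x,y)\phi(x)\,d\nu(x)
\]
whenever $\phi\in L^2(\nu)$ has compact support and $y$ lies outside the support. If $R=|x-y|$ and $|x-\bar x|<R/4$, then
\begin{equation}\label{CZ}
|G(x,y)|\le\frac C{\nu(B_R(x))},\qquad|G(x,y)-G(\bar x,y)|\le\frac{C(|x-\bar x|/R)^\gamma}{\nu(B_R(x))}.
\end{equation}
Moreover, for every ball $B$ there is a disjoint ball $B'\subset CB$ of the same radius such that $G$ has constant sign and $|G|\ge c/\nu(B)$ on $B\times B'$.
\end{lemma}

\begin{proof}
If $\phi$ vanishes in a ball $B$ of radius $r$, then $S(W\phi)$ is an adjoint solution in $B$. By Lemma \ref{density} and \eqref{nu}, $T\phi$ is continuous in $B$ and
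\begin{equation}\label{off1}
\sup_{\frac12B}|T\phi|+r^\gamma[T\phi]_{\gamma;\frac12B}\le C\nu(B)^{-1/2}\|T\phi\|_{L^2(B,\nu)}.
\end{equation}

Fix $x\ne y$ and put $r=|x-y|/4$. If $\xi$ is supported in $B_{2r}(x)$, then \eqref{off1} gives
\[
\sup_{B_r(y)}|T\xi|\le C\nu(B_r(y))^{-1/2}\|\xi\|_{L^2(\nu)}.
\]
By self-adjointness, every $\phi\in L^2(\nu)$ supported in $B_r(y)$ satisfies
\[
\|T\phi\|_{L^2(B_{2r}(x),\nu)}\le C\nu(B_r(y))^{-1/2}\|\phi\|_{L^1(\nu)}.
\]
Using \eqref{off1} again, and the doubling property of $\nu$, we obtain
\begin{equation}\label{off2}
\sup_{B_r(x)}|T\phi|+r^\gamma[T\phi]_{\gamma;B_r(x)}\le C\nu(B_r(x))^{-1}\|\phi\|_{L^1(\nu)}.
\end{equation}

Let $\delta_y^\varepsilon=\chi_{B_\varepsilon(y)}/\nu(B_\varepsilon(y))$. By \eqref{off2}, as $\varepsilon\to0$ the functions $T\delta_y^\varepsilon$ are locally bounded and equicontinuous in $\R^n\setminus\{y\}$. For $\phi$ as in the statement,
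\[
\int\phi\,T\delta_y^\varepsilon\,d\nu=\int\delta_y^\varepsilon\,T\phi\,d\nu\to T\phi(y).
\]
Hence $T\delta_y^\varepsilon$ converges locally uniformly to a function $G(\cdot,y)$, which represents $T$ and satisfies \eqref{CZ}. Taking $\phi=\delta_x^\varepsilon$ in the representation and letting $\varepsilon\to0$ gives $G(y,x)=G(x,y)$.

For the lower bound, let $B_0=B_R(x_0)$, and let $U$ be the solution in $B_0$ from Lemma \ref{special}. Subtract an affine function so that $U$ and $DU$ have mean zero in $B_0$. Let $\zeta\in C_0^\infty(B_0)$ be a standard cut-off function which equals one in $\frac12B_0$. Then $f=L(\zeta U)$ is supported in $B_0\setminus\frac12B_0$, and $\|f\|_{L^2}\le C|B_0|^{1/2}$ by Poincar\'e's inequality. In $\frac12B_0$ we have $Sf=\Delta_QU=hW$. Therefore
\[
\frac c{(W)_{B_0}}\le h(x_0)=\int G(y,x_0)f(y)W(y)\,dy\le C|B_0|(W)_{B_0}\max_{R/2\le|y-x_0|\le R}|G(y,x_0)|.
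\]
By \eqref{nu}, $|G(y_0,x_0)|\ge c/\nu(B_0)$ at some point $y_0$ of this annulus. By \eqref{CZ} and symmetry, the sign and half of this bound persist on $B_{\varepsilon R}(y_0)\times B_{\varepsilon R}(x_0)$, for a fixed small $\varepsilon$. Given $B$, we choose $B_0$ so that $B=B_{\varepsilon R}(x_0)$, and use doubling.
\end{proof}

The last assertion has the following consequence. If $f\in L^2$ is nonnegative and supported in one of the balls $B$ and $B'$, then on the other ball
\begin{equation}\label{lower}
|Sf|\ge\frac{cW}{\nu(B)}\int fW.
\end{equation}

\subsection{Proof of Theorem \ref{criterion}}

In this proof, constants may also depend on $p$ and $[w]_{\cA_p}$. If $Lu=f$, then $\Delta u=f+(1-a)Sf$ and $|Sf|\le C|D^2u|$. Since second-order Riesz transforms are bounded on $L^p_w$, the estimate \eqref{Lp} is equivalent to the same estimate for $S$.

Put $v=W^{p-2}w$. For $f=W\phi$ we have
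\[
\|f\|_{L^p_w}=\|\phi\|_{L^p(v\,d\nu)},\qquad\|Sf\|_{L^p_w}=\|T\phi\|_{L^p(v\,d\nu)}.
\]
Since $v\,d\nu=W^pw\,dx$ and $v^{1-p'}d\nu=W^{p'}w^{1-p'}dx$, condition \eqref{cond} is exactly the $\cA_p$ condition for $v$ relative to $\nu$. We use the weighted Calder\'on--Zygmund theorem for a doubling measure $\nu$ (see, e.g., \cite{AV}): an operator which is bounded on $L^2(\nu)$, and whose kernel satisfies \eqref{CZ} in both variables, is bounded on $L^p(v\,d\nu)$ for every such $v$, with a bound controlled by the $\cA_p$ constant. This proves sufficiency.

Conversely, suppose that \eqref{Lp} holds with a constant $N$. For a ball $B$, set
\[
X(B)=\Big(\int_BW^pw\Big)^{1/p},\qquad Y(B)=\Big(\int_BW^{p'}w^{1-p'}\Big)^{1/p'}.
\]
Inserting \eqref{lower} in \eqref{Lp} and taking the supremum over $f$, we get
\[
X(B)Y(B')\le CN\nu(B),\qquad X(B')Y(B)\le CN\nu(B).
\]
By H\"older's inequality, $X(B')Y(B')\ge\nu(B')\ge c\nu(B)$. Hence $X(B)Y(B)\le CN^2\nu(B)$, which is \eqref{cond}.

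Finally, let $w=1$. For $1\le s\le2$ we have $(\fint_BW^s)^{1/s}\approx(W)_B$ by \eqref{nu}. So \eqref{cond} reduces to the reverse H\"older inequality with exponent $\max\{p,p'\}$. By \eqref{RH}, this holds for every $\theta$ if the exponent is less than $p_*$. Otherwise it fails for the example of Section \ref{optimality}. \qed

\subsection{Proof of Corollary \ref{variable}}

Extend $\theta$ by zero, and let $L$ be the operator with the frozen matrix $A^0=(1-\theta)A_1(x_0)+\theta A_2(x_0)$. By Theorem \ref{criterion}, $H$ extends to a bounded operator on $L^p$ for $p_*'<p<p_*$, and these extensions are consistent.

We claim that $H$ is also bounded on $L^2\cap\cM^\sigma$ for $0<\sigma<\sigma_*$, where
\[
\|f\|_{\cM^\sigma}^2:=\sup_{y,r}\ r^{-\sigma}\int_{B_r(y)}|f|^2.
\]
Fix $\tau\in(\sigma,\sigma_*)$ and let $w(x)=(r+|x-y|)^{-\tau}$. This is an $\cA_2$ weight, uniformly in $r$ and $y$. To check \eqref{cond} with $p=2$, consider a ball $B=B_R(z)$. If $2R\le r+|z-y|$, then $w$ is comparable to a constant on $B$. Otherwise $B\subset B_{3R}(y)$ and $w^{-1}\le CR^\tau$ on $B$, while \eqref{nugrowth} gives $\int_Bw\,d\nu\le CR^{-\tau}\nu(B)$. Thus \eqref{cond} holds uniformly in $r$ and $y$, and
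\[
r^{-\tau}\int_{B_r(y)}|Hf|^2\le C\int|f|^2w\le Cr^{\sigma-\tau}\|f\|_{\cM^\sigma}^2,
\]
with $C$ now depending also on $\sigma$ and $\tau$. This proves the claim. If $A_1(x_0)$ and $A_2(x_0)$ are proportional, these mapping properties are classical, with $\sigma_*=n$.

We may assume that $s\le2$. Let $Y$ be one of the spaces above, and let $\zeta$ be a cut-off function which equals one near $x_0$. By density, $HL\varphi=D^2\varphi$ for $\varphi\in W^{2,s}(\R^n)$. Hence $V=D^2(\zeta u)$ satisfies
\[
V=H\Big(\tr\big((A^0-A)V\big)+F\Big),\qquad F:=a^{ij}D_{ij}(\zeta u),
\]
where $|F|$ is bounded by a constant multiple of $|f|+|u|+|Du|$. If the support of $\zeta$ is small enough, then $A^0-A$ is so small on it that the Neumann series for this equation converges in both $L^s$ and $Y$. Therefore $D^2u\in Y$ near $x_0$ whenever $f,u,Du\in Y$ near $x_0$.

Finitely many applications of this statement and of the Sobolev embedding give the $W^{2,p}$ assertion. In particular, $u\in W^{2,2}$ near $x_0$. Next, $f\in\cM^{n-2n/q}$ near $x_0$. If $D^2u\in\cM^\sigma$ near $x_0$ for some $\sigma\ge0$, then Poincar\'e's inequality and Campanato's theorem give $u,Du\in\cM^{\sigma_1}$ near $x_0$ for all $\sigma_1<\min\{n,\sigma+2\}$. After finitely many steps we reach $\sigma=n+2\alpha-4$, which is less than $\sigma_*$ and at most $n-2n/q$. No step is needed if this number is nonpositive. Thus \eqref{campanato} holds near $x_0$, and $u\in\cC^\alpha$ there. \qed

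\section{Weak-type $(1,1)$ estimates}\label{sec weak}

In \cite{DEK,DX}, weak-type estimates are derived from Dini conditions on the coefficients and the interfaces. For the operator \eqref{eq} we can give the exact condition. The proof of sufficiency follows the scheme of \cite{DEK}.

\begin{theorem}\label{weak11}
The following are equivalent.

\textup{(a)} There is a constant $N$ such that $|\{|Hf|>t\}|\le Nt^{-1}\|f\|_{L^1}$ for all $f\in L^1\cap L^2$ and $t>0$.

\textup{(b)} There is a constant $N$ such that $W\le N(W)_B$ a.e. in $B$, for every ball $B$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $N$. Assume (a). Given $B$, let $B'$ be as in Lemma \ref{kernel}. By \eqref{nu} and doubling, $W\ge c(W)_B$ on a subset of $B'$ of measure at least $c|B|$. For a bounded $f\ge0$ supported in $B$, \eqref{lower} and (a) then give
\[
\frac{|B|(W)_B}{\nu(B)}\int fW\le C\int f.
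\]
By \eqref{nu}, this says that $\int fW\le C(W)_B\int f$, which is (b).

Assume (b), and let $Q_j$ be the Calder\'on--Zygmund cubes of $f$ at height $t$. Set
\[
c_j=\frac1{W(Q_j)}\int_{Q_j}fW,\qquad b_j=(f-c_j)\chi_{Q_j},\qquad g=f-\sum_jb_j.
\]
By (b) and doubling, $|c_j|\le Ct$. Hence $\|g\|_{L^2}^2\le Ct\|f\|_{L^1}$ and $\sum_j\|b_j\|_{L^1}\le C\|f\|_{L^1}$. Also $\int b_jW=0$.

Let $y$ and $r$ be the center and the diameter of $Q_j$, and let $R\ge2r$. Take a matrix-valued $\Psi\in L^2$ supported in $B_{2R}(y)\setminus B_R(y)$. For $\varphi\in C_0^\infty(B_R(y))$ we have $\int H^*\Psi\,L\varphi=\int\Psi^{ik}D_{ik}\varphi=0$. So $H^*\Psi$ is an adjoint solution in $B_R(y)$, and $H^*\Psi=hW$ there. By \eqref{holder} and (b),
\[
\Big|\int\Psi\cdot Hb_j\Big|=\Big|\int\big(h-h(y)\big)Wb_j\Big|\le C\Big(\frac rR\Big)^\gamma R^{-n/2}\|\Psi\|_{L^2}\|b_j\|_{L^1}.
\]
By duality and H\"older's inequality,
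\[
\int_{B_{2R}(y)\setminus B_R(y)}|Hb_j|\le C\Big(\frac rR\Big)^\gamma\|b_j\|_{L^1}.
\]
Summing over $R=2^lr$, $l\ge1$, we obtain $\int_{\R^n\setminus B_{2r}(y)}|Hb_j|\le C\|b_j\|_{L^1}$. The balls $B_{2r}(y)$ have total measure at most $Ct^{-1}\|f\|_{L^1}$. Together with the $L^2$ estimate for $Hg$, Chebyshev's inequality now gives (a).
\end{proof}

\end{document}
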